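\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\hm{\widehat M}
\newcommand\re{\mathbb R}
\newcommand\cx{\mathbb C}
\newcommand\cQ{\mathcal Q}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\gap{gap}
\DeclareMathOperator\tr{tr}

\title{The Rate and Range of Average Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average mixing matrix $\hm_X$ of a graph $X$ is the limit of the time averages of the transition probabilities of its continuous quantum walk. We determine how slowly this limit can be approached, and what it can look like on a large scale.

For graphs on at most $n$ vertices, the longest mixing time is
\[
    \exp\bigl(\Theta(n^2\log n)\bigr).
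\]
For bounded valency it is $\exp(\Theta(n^2))$, and this is attained by regular expanders. The same construction shows that the least distance between two distinct eigenvalues of a graph is $\exp(-\Theta(n^2\log n))$, so the bound given by the discriminant has the right order in the exponent.

If we sum the entries of $n^{-1}\hm_X$ over the blocks of a partition with $k$ cells, we get a $k\times k$ matrix. We prove that these matrices have the same closure as the Gram matrices
\[
    \bigl(d^{-1}\tr(F_iF_j)\bigr)_{i,j},
\]
where $(F_1,\ldots,F_k)$ is an average of projective measurements on $\cx^d$ and $d$ is arbitrary. It follows that no algorithm can decide whether a given linear inequality holds for all of them.
\end{abstract}

\section{Average Mixing}

The continuous quantum walk on a graph $X$ is governed by the unitary matrices
\[
    H_X(t)=\exp(itA),
\]
where $A=A(X)$ is the adjacency matrix. A walker that starts at $u$ is found at $v$ at time $t$ with probability $|H_X(t)_{u,v}|^2$. These probabilities are the entries of the Schur product $M_X(t)=H_X(t)\circ H_X(-t)$. If $A$ has distinct eigenvalues $\theta_r$ with spectral idempotents $E_r$, then
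\begin{equation}\label{eq:expand}
    M_X(t)=\sum_{r,s}e^{it(\theta_r-\theta_s)}\,E_r\circ E_s .
\end{equation}
Hence the means
\[
    \hm_X(C)=\frac1C\int_0^C M_X(t)\,dt
\]
converge as $C\to\infty$ to the \textsl{average mixing matrix}
\[
    \hm_X=\sum_r E_r\circ E_r .
\]
We use the same notation when $A$ is any real symmetric matrix.

Aharonov, Ambainis, Kempe and Vazirani \cite{AAKV} introduced time averages of quantum walks with sampling in mind, and two questions have been present since then. The first is how long the average takes to settle. Chakraborty, Luh and Roland \cite{CLR} showed that polynomial time is enough for almost all graphs, and Richter \cite{Richter} conjectured that logarithmic time is enough for regular expanders. The second is what the limit can be. Godsil \cite{Godsil} proved that $\hm_X$ is rational and positive semidefinite, and Coutinho, Godsil, Guo and Zhan \cite{CGGZ} that it is the Gram matrix of a set of positive semidefinite matrices. These are necessary conditions; see \cite{CG} for a survey.

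We answer the first question in the worst case, up to the constant in the exponent (Theorem~\ref{thm:slow}), and in doing so we find how close two eigenvalues of a graph can be (Theorem~\ref{thm:gap}). We answer the second for quotients of $\hm_X$, up to closure (Theorem~\ref{thm:range}), and deduce that the linear inequalities they satisfy are undecidable (Theorem~\ref{thm:undec}). Both answers use the following formula from \cite{Godsil}, where $J$ is the all-ones matrix.

\begin{lemma}\label{lem:path}
If $T$ is the permutation matrix that reverses the path $P_m$, then
\[
    \hm_{P_m}=\frac1{2m+2}(2J+I+T).
\]
\end{lemma}

\section{Mixing Times}

We measure convergence in total variation, from the worst starting vertex:
\[
    \rho_X(C)=\max_u\ \frac12\sum_v\bigl|\hm_X(C)_{u,v}-(\hm_X)_{u,v}\bigr| .
\]
For $0<\eps<1$, the \textsl{mixing time} $t_\eps(X)$ is the supremum of the values of $C$ such that $\rho_X(C)>\eps$. We write $\gap(X)$ for the least distance between two distinct eigenvalues of $X$.

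The two bounds that follow are standard. The first is the discriminant argument of Mahler \cite{Mahler}, and the second goes back to \cite{AAKV}.

\begin{lemma}\label{lem:upper}
If $X$ has $n$ vertices and maximum valency $\Delta\ge1$, then
\[
    \gap(X)\ge(2\Delta)^{-\binom n2},\qquad
    t_\eps(X)\le\frac{n}{\eps\gap(X)} .
\]
\end{lemma}

\begin{proof}
The discriminant of the minimal polynomial of $A$ is a non-zero integer, so $\prod_{r<s}|\theta_r-\theta_s|\ge1$. No factor exceeds $2\Delta$, and the first bound follows.

If $r\ne s$, the mean of $e^{it(\theta_r-\theta_s)}$ over $[0,C]$ has absolute value at most $2/(C\gap(X))$. By Cauchy--Schwarz,
\[
    \sum_{r,s}\sum_v|(E_r)_{u,v}(E_s)_{u,v}|
    \le\Bigl(\sum_r\|E_re_u\|\Bigr)^2\le n .
\]
So \eqref{eq:expand} yields $\rho_X(C)\le n/(C\gap(X))$.
\end{proof}

Thus the mixing time is at most $\exp(O(n^2\log n))$, and at most $\exp(O(n^2))$ if the valency is bounded. Our first aim is to show that both orders are attained.

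\section{Rooted Products}

Let $Z$ be a graph with a distinguished vertex $w$. The \textsl{rooted product} $P_m(Z)$ is formed from $m$ disjoint copies of $Z$ by joining the copies of $w$ in a path \cite{GM}. Its adjacency matrix is
\[
    I\otimes A(Z)+A(P_m)\otimes e_we_w^T .
\]
If $x$ is an eigenvector of $P_m$ with eigenvalue $\lambda$, this matrix sends $x\otimes f$ to $x\otimes A_\lambda f$, where
\[
    A_\lambda=A(Z)+\lambda e_we_w^T .
\]

Let $U$ be the span of the vectors $A(Z)^je_w$ for $j\ge0$. It is invariant under each $A_\lambda$, and $U^\perp$ is spanned by the eigenvectors of $Z$ that vanish at $w$. We say a vertex $p$ is \textsl{visible} if $e_p\in U$, that is, if each eigenvector that vanishes at $w$ also vanishes at $p$.

\begin{lemma}\label{lem:disjoint}
If $\lambda\ne\mu$, the restrictions of $A_\lambda$ and $A_\mu$ to $U$ have no common eigenvalue.
\end{lemma}

\begin{proof}
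Suppose $A_\lambda f=\theta f$ and $A_\mu g=\theta g$, where $f$ and $g$ are non-zero vectors in $U$. Then
\[
    0=g^T(A_\lambda-A_\mu)f=(\lambda-\mu)f(w)g(w),
\]
and we may assume $f(w)=0$. But now $f$ is an eigenvector of $Z$ that vanishes at $w$, and so it lies in $U^\perp$.
\end{proof}

\begin{lemma}\label{lem:spread}
Suppose $X=P_m(Z)$ with $m\ge2$, and $p$ is visible. Then
\[
    \sum_{v\in V(Z)}(\hm_X)_{(1,p),(1,v)}=\frac3{2m+2}.
\]
\end{lemma}

\begin{proof}
The eigenvalues $\lambda$ of $P_m$ are simple. Let $x_\lambda$ be the corresponding unit eigenvectors. Then
\[
    H_X(t)(e_1\otimes e_p)=\sum_\lambda x_\lambda(1)\,x_\lambda\otimes\exp(itA_\lambda)e_p ,
\]
so the walker is in the first copy of $Z$ with probability
\[
    \Bigl\|\sum_\lambda x_\lambda(1)^2\exp(itA_\lambda)e_p\Bigr\|^2 .
\]
Since $e_p\in U$, Lemma~\ref{lem:disjoint} shows that the cross terms have mean zero. What remains is $\sum_\lambda x_\lambda(1)^4=(\hm_{P_m})_{1,1}$, which is given by Lemma~\ref{lem:path}.
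\end{proof}

So in the long run the walker leaves the first copy, however difficult it may be to get from $p$ to $w$.

\section{Seeds}

We need invertible graphs that are very nearly singular. An $(\alpha,\eta)$-\textsl{seed} consists of a graph $Y$ with $A(Y)$ invertible, a subset $S$ of $V(Y)$ that meets each component, and a real vector $y$ such that
\[
    \sum_{v\in S}y(v)=-1,\qquad \|y\|\le\alpha,\qquad \|A(Y)y\|\le\alpha\eta .
\]
If we take $j$ disjoint copies of an $(\alpha,\eta)$-seed and put $y/j$ on each, we obtain an $(\alpha/\sqrt j,\eta)$-seed.

Alon and Vu \cite{AV} proved that the largest absolute value of an entry in the inverse of an invertible $\ell\times\ell$ $01$-matrix is $\ell^{(1/2+o(1))\ell}$. This provides our first seed. The second uses a triangular matrix of the kind studied by Graham and Sloane \cite{GS}.

\begin{lemma}\label{lem:seeds}
For all large $\ell$ there is
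\begin{enumerate}[(a)]
\item a $(2,\ell^{-\ell/3})$-seed with at most $2\ell$ vertices;
\item a $(2,0.7^{\ell-3})$-seed with $2\ell$ vertices and maximum valency three, in which $S$ is a single vertex of valency one.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we choose an invertible $\ell\times\ell$ $01$-matrix $B$ and set
\[
    A(Y)=\begin{pmatrix}0&B\\ B^T&0\end{pmatrix}.
\]
The vector $y$ will be supported on the vertices that index the columns of $B$, so that $\|A(Y)y\|=\|By\|$.

For (a), the theorem of Alon and Vu gives a matrix $B$ and a unit vector $x$ with $\|Bx\|\le\ell^{-\ell/3}$. Replacing $x$ by $-x$ if necessary, we may assume its positive entries have sum $\sigma\ge1/2$. Let $S$ be the set of positions of these entries and let $y=-x/\sigma$. Now delete each component of $Y$ that misses $S$. This leaves $A(Y)$ invertible and does not increase $\|y\|$ or $\|A(Y)y\|$.

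For (b), let $N$ have ones just above the diagonal and zeros elsewhere, and let $B=I+N+N^3$. Then $\det B=1$ and $Y$ is connected, with maximum valency three. The polynomial $1+z+z^3$ has a zero $\zeta$ between $-0.7$ and $-0.6$. Take
\[
    y=-(1,\zeta,\ldots,\zeta^{\ell-1})^T
\]
and let $S$ consist of the first column. We have $\|y\|^2<2$. All but the last three entries of $By$ are zero, and these three are at most $0.7^{\ell-3}$ in absolute value.
\end{proof}

\section{Combs}

Given a seed $(Y,S,y)$ and an integer $\ell\ge2$, we construct a connected graph $Z$. Add to $Y$ a path $s_1,\ldots,s_\ell$, attach a new vertex $p_j$ of valency one to each $s_j$, and join $s_1$ to every vertex in $S$. We call $Z$ the \textsl{comb} with $\ell$ teeth on the seed, and we set
\[
    p=p_1,\qquad w=s_\ell .
\]

An eigenvector with a small eigenvalue $\theta$ shrinks by a factor of about $\theta$ at each tooth. So the comb raises the small number supplied by the seed to a high power. (Mignotte's polynomials with close zeros \cite{Mignotte} also depend on a high power of a small root.)

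\begin{lemma}\label{lem:comb}
Let $Z$ be the comb with $\ell$ teeth on an $(\alpha,\eta)$-seed. Then:
\begin{enumerate}[(a)]
\item The vertex $p$ is visible.
\item If $z$ is an eigenvector of $Z$ with eigenvalue $\theta$ and $|\theta|\le1/3$, then
\[
    |z(w)|\le(2|\theta|)^{\ell-1}|z(s_1)| .
\]
\item If $f=e_p+y$, then $\|A(Z)f\|\le\alpha\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $A(Z)z=0$. The equation at $p_j$ gives $z(s_j)=0$. Hence the restriction of $z$ to $Y$ lies in the kernel of $A(Y)$, and is zero. The equation at $s_j$ now gives $z(p_j)=0$. Thus zero is not an eigenvalue of $Z$.

If $A(Z)z=\theta z$ with $\theta\ne0$, then $z(p_j)=z(s_j)/\theta$. With the convention $z(s_{\ell+1})=0$, we get
\[
    z(s_{j-1})=(\theta-\theta^{-1})z(s_j)-z(s_{j+1}),\qquad j=2,\ldots,\ell .
\]
If $z(w)=0$ it follows that $z(s_1)=0$, and so $z(p)=0$. This proves (a). If $|\theta|\le1/3$ and $|z(s_{j+1})|\le|z(s_j)|$, then
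\[
    |z(s_{j-1})|\ge\Bigl(\frac1{|\theta|}-|\theta|-1\Bigr)|z(s_j)|\ge\frac{|z(s_j)|}{2|\theta|},
\]
and (b) follows by downward induction on $j$.

Finally, the entry of $A(Z)f$ at $s_1$ is $1+\sum_{v\in S}y(v)=0$. Its other entries outside $Y$ are zero, and on $Y$ it is equal to $A(Y)y$.
\end{proof}

\section{Close Eigenvalues}

Two identical pieces joined by a long path give eigenvalues that are exponentially close, as in the tridiagonal matrices of Wilkinson \cite{Wilkinson}. Abrams, Landau, Landau, Pommersheim and Srivastava \cite{ALLPS} went much further with matrices that are not symmetric. They obtained a gap of $2^{-n^2/64+o(n^2)}$ for $01$-matrices, and of $h^{-n^2/16+o(n^2)}$ for integer entries in $[0,h]$. For graphs we know of no earlier example where the exponent has order larger than $n\log n$.

\begin{theorem}\label{thm:gap}
There is a constant $c>0$ such that, for all large $n$,
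\begin{enumerate}[(a)]
\item some connected graph $X$ on at most $n$ vertices has $\gap(X)\le e^{-cn^2\log n}$;
\item some connected graph $X$ on at most $n$ vertices, with maximum valency three, has $\gap(X)\le e^{-cn^2}$.
\end{enumerate}
Both bounds are best possible, apart from the value of $c$.
\end{theorem}

\begin{proof}
Let $\ell=\lfloor n/8\rfloor$, let $Z$ be the comb with $\ell$ teeth on one of the $(2,\eta)$-seeds in Lemma~\ref{lem:seeds}, and let $X=P_2(Z)$. Then $X$ has at most $n$ vertices and, for the second seed, its maximum valency is three.

Let $g$ be the orthogonal projection of $f=e_p+y$ onto $U$. Since $e_p\in U$ we have $g(p)=f(p)=1$, and since $U$ is invariant we have $\|A(Z)g\|\le2\eta$. Therefore $U$ contains a unit eigenvector $z$ of $Z$ whose eigenvalue $\theta$ satisfies $|\theta|\le2\eta$. By Lemma~\ref{lem:comb}(b),
\[
    \|(A_{\pm1}-\theta I)z\|=|z(w)|\le(4\eta)^{\ell-1}.
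\]
So the restrictions of $A_1$ and $A_{-1}$ to $U$ each have an eigenvalue within $(4\eta)^{\ell-1}$ of $\theta$. These are eigenvalues of $X$, and by Lemma~\ref{lem:disjoint} they are distinct. Hence
\[
    \gap(X)\le2(4\eta)^{\ell-1},
\]
which gives (a) and (b). The last claim is Lemma~\ref{lem:upper}.
\end{proof}

Nothing changes if the edges of $Y$ are weighted. For an integer $h\ge2$, the matrix $B=I+hN$ and the vector with entries $-(-1/h)^j$, for $0\le j<\ell$, give a $(2,h^{1-\ell})$-seed. We use this when $h>n$, and part (a) otherwise. Together with the discriminant bound, this shows that the least gap of a symmetric $n\times n$ matrix with entries in $\{0,\ldots,h\}$ is
\[
    (nh)^{-\Theta(n^2)},
\]
uniformly in $h\ge1$.

\section{Slow Mixing}

A small gap need not affect the walk, because the eigenvectors involved may have little weight at the starting vertex. When $\alpha$ is small, they carry almost all of the weight at $p$.

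\begin{lemma}\label{lem:trap}
Let $Z$ be the comb with $\ell$ teeth on an $(\alpha,\eta)$-seed with $\eta\le1/3$, and let $X=P_m(Z)$ with $m\ge2$. If
\[
    0\le t\le\alpha(2\eta)^{1-\ell},
\]
then the walk from $(1,p)$ is in the first copy of $Z$ at time $t$ with probability at least $1-9\alpha^2$.
\end{lemma}

\begin{proof}
Let $E$ be the sum of the spectral idempotents of $Z$ for the eigenvalues in $[-\eta,\eta]$. By Lemma~\ref{lem:comb}(c),
\[
    \|(I-E)e_p\|\le\|y\|+\|(I-E)f\|\le\alpha+\eta^{-1}\|A(Z)f\|\le2\alpha .
\]
Applying Lemma~\ref{lem:comb}(b) to an orthonormal basis of eigenvectors for the image of $E$, we also get
\[
    \|Ee_w\|\le(2\eta)^{\ell-1}\|Ee_{s_1}\|\le(2\eta)^{\ell-1}.
\]

Put $g_t=H_Z(t)Ee_p$. This lies in the image of $E$ and has norm at most one, so $|g_t(w)|\le\|Ee_w\|$. Since
\[
    A(X)(e_1\otimes g_t)=e_1\otimes A(Z)g_t+g_t(w)\,e_2\otimes e_w ,
\]
the derivative of $H_X(-t)(e_1\otimes g_t)$ has norm $|g_t(w)|$. On integrating we find that
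\[
    \|H_X(t)(e_1\otimes e_p)-e_1\otimes g_t\|\le2\alpha+t(2\eta)^{\ell-1}\le3\alpha .
\]
As $e_1\otimes g_t$ is supported on the first copy of $Z$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:slow}
Suppose $0<\eps<1$. There is a constant $c>0$ and an integer $\Delta$, depending only on $\eps$, such that for all large $n$,
\begin{enumerate}[(a)]
\item some connected graph $X$ on at most $n$ vertices has $t_\eps(X)\ge e^{cn^2\log n}$;
\item some $\Delta$-regular graph $X$ on at most $n$ vertices, with second largest eigenvalue at most $\Delta-c$, has $t_\eps(X)\ge e^{cn^2}$.
\end{enumerate}
In each case $\rho_X(C)>\eps$ for all $C$ up to the stated bound. Both bounds are best possible, apart from the value of $c$.
\end{theorem}

\begin{proof}
Choose integers $j$, $m$ and $b$, with $m\ge2$ and $b\ge j$, such that
\[
    \frac{36}j+\frac3{2m+2}+\frac2b<1-\eps .
\]
Take $j$ copies of a $(2,\eta)$-seed from Lemma~\ref{lem:seeds}, giving a seed with $\alpha=2/\sqrt j$. Let $Z$ be the comb with $\ell$ teeth on it, and let $X_0=P_m(Z)$. This graph has $O(\ell)$ vertices. Let $V_0$ be the vertex set of the first copy of $Z$.

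If $C\le\alpha(2\eta)^{1-\ell}$, Lemma~\ref{lem:trap} shows that row $(1,p)$ of $\hm_{X_0}(C)$ gives $V_0$ probability at least $1-36/j$. By Lemmas \ref{lem:spread} and \ref{lem:comb}(a), the same row of $\hm_{X_0}$ gives it probability $3/(2m+2)$. Hence $\rho_{X_0}(C)>\eps$. Using the first seed, with $\ell$ proportional to $n$, we obtain (a).

For (b) we use the second seed. Then $X_0$ has an even number of vertices and maximum valency $j+2$. Set $\Delta=b+3$ and take $b$ disjoint copies of $X_0$. For each vertex $u$ of $X_0$, add $\Delta-\deg(u)$ new vertices and join each of them to all $b$ copies of $u$. The number of new vertices is even and large, so by Friedman's theorem \cite{Friedman} we can put a cubic graph on them with second eigenvalue at most $2.9$. The resulting graph $X$ is $\Delta$-regular, with $O(\ell)$ vertices.

We check that $X$ is an expander. Let $\phi$ be a real function on $V(X)$, let $a$ be its mean on the new vertices, and let $\mathcal E$ be the sum of $(\phi(u)-\phi(v))^2$ over the edges $uv$ of $X$. The sum of $(\phi(v)-a)^2$ over the new vertices is at most $10\mathcal E$. Each old vertex $u$ has a new neighbour $v$, and
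\[
    (\phi(u)-a)^2\le2(\phi(u)-\phi(v))^2+2(\phi(v)-a)^2 .
\]
Each new vertex has $b$ old neighbours, so the sum of $(\phi(u)-a)^2$ over all vertices is at most $(12+20b)\mathcal E$. Thus the second eigenvalue of $X$ is at most $\Delta-1/(12+20b)$.

The vectors that vanish on the new vertices, and sum to zero over the copies of each old vertex, form the subspace $\cx^{V(X_0)}\otimes\one^\perp$. This is invariant under $A(X)$, which acts on it as $A(X_0)\otimes I$. It is also invariant under the coordinate projection onto the union of the copies of $V_0$. If $u$ is a copy of $(1,p)$, the component of $e_u$ in this subspace has squared norm $1-1/b$. So at all times, the probability that the walk on $X$ from $u$ is in a copy of $V_0$ is within $1/b$ of the corresponding probability for $X_0$. Our choice of $b$ now gives $\rho_X(C)>\eps$ whenever $C\le\alpha(2\eta)^{1-\ell}$, and this proves (b).

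The last claim is again Lemma~\ref{lem:upper}.
\end{proof}

Richter's threshold mixing conjecture \cite{Richter} asserts that the walk generated by the normalized adjacency matrix of a regular graph with spectral gap $\delta$ has mixing time $O(\delta^{-1/2}\log n)$, for a threshold $\eps\le1/4$. On the graphs in (b) this would be $O(\log n)$, the time needed by the lazy random walk. We see instead that expansion does not improve on the order of the exponent in Lemma~\ref{lem:upper}.

\section{Quotients}

We turn from the rate of convergence to the limit. Suppose $X$ has $n$ vertices and $\pi=(V_1,\ldots,V_k)$ is a partition of $V(X)$, where empty cells are allowed. The \textsl{quotient} of $\hm_X$ relative to $\pi$ is the $k\times k$ matrix $Q(X,\pi)$ with entries
\[
    Q(X,\pi)_{i,j}=\frac1n\sum_{u\in V_i}\sum_{v\in V_j}(\hm_X)_{u,v}.
\]
It is the joint distribution of the cell where the walker starts and the cell where it is eventually observed, when the start is uniformly random. If $D_i$ is the diagonal $01$-matrix with support $V_i$, then
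\begin{equation}\label{eq:quot}
    Q(X,\pi)_{i,j}=\lim_{C\to\infty}\frac1{nC}\int_0^C\tr\bigl(H_X(t)D_iH_X(-t)D_j\bigr)\,dt .
\end{equation}

A \textsl{measurement} on $\cx^d$ is a sequence $(\Pi_1,\ldots,\Pi_k)$ of orthogonal projections that sum to $I$. A \textsl{mixed measurement} $(F_1,\ldots,F_k)$ is a convex combination of measurements on the same space. We write $\tau$ for the normalized trace $d^{-1}\tr$, and call the matrix with entries $\tau(F_iF_j)$ the \textsl{Gram matrix} of the mixed measurement. Let $\cQ_k$ be the closure of the set of all such Gram matrices, with $d$ arbitrary.

Our next lemma uses the description of $\hm_X$ in terms of the commutant of $A$, from \cite{CGGZ}.

\begin{lemma}\label{lem:necessary}
Each quotient $Q(X,\pi)$ is the Gram matrix of a mixed measurement.
\end{lemma}

\begin{proof}
Define
\[
    F_i=\sum_rE_rD_iE_r=\lim_{C\to\infty}\frac1C\int_0^CH_X(t)D_iH_X(-t)\,dt .
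\]
For each $t$ the integrands form a measurement. The measurements on $\cx^n$ form a compact set, so their convex hull is closed and $(F_1,\ldots,F_k)$ lies in it. Finally
\[
    \tr(F_iF_j)=\sum_r\tr(E_rD_iE_rD_j)=\sum_r\sum_{u\in V_i}\sum_{v\in V_j}(E_r)_{u,v}^2 .\qedhere
\]
\end{proof}

If the eigenvalues of $X$ are simple then the matrices $F_i$ commute, and the quotient is completely positive (compare \cite{CG}). To reach the rest of $\cQ_k$ we need multiple eigenvalues, with the eigenspaces in a prescribed position relative to the vertices.

\section{Circuits}

We first solve the problem for signed graphs. The construction is Feynman's clock \cite{Feynman}, which lays out the steps of a computation along a path. Childs \cite{Childs} used a different encoding to show that quantum walks on graphs are universal for computation.

Let $G=I_4-\frac12J_4$. This is symmetric and orthogonal, with entries $\pm\frac12$. Assume $d\ge8$ and $d$ is divisible by four. A \textsl{gate} is either a $d\times d$ signed permutation matrix or the matrix $I_{d/4}\otimes G$. The following is a simple relative of the universality theorems of Shi \cite{Shi}.

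\begin{lemma}\label{lem:dense}
The products of gates are dense in the orthogonal group $O(d)$.
\end{lemma}

\begin{proof}
The inverse of a gate is a gate, so the closure of the set of products is a compact group $\Gamma$. It contains the reflection in $e_1$. Conjugating this by $I\otimes G$ and then by signed permutations, we see that $\Gamma$ contains the reflections in
\[
    \tfrac12(e_1+e_2+e_3+e_4),\qquad \tfrac12(e_4+e_5+e_6+e_7).
\]
The angle $\varphi$ between these vectors satisfies $2\cos\varphi=1/2$, which is not an algebraic integer. So $\varphi/\pi$ is irrational, and the product of the two reflections has infinite order.

Hence the Lie algebra of $\Gamma$ is not zero. It is invariant under conjugation by signed permutations. The diagonal sign matrices act on the matrices $e_ie_j^T-e_je_i^T$, for $i<j$, by distinct characters, so the Lie algebra contains one of these matrices. Applying permutations, we find that it contains all of them. Thus $\Gamma$ contains $SO(d)$ and a reflection.
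\end{proof}

\begin{lemma}\label{lem:clock}
Let $R_1,\ldots,R_{m-1}$ be gates, and set $W_t=R_1\cdots R_{t-1}$ for $t=1,\ldots,m$. For each $t$ let $(D^t_1,\ldots,D^t_k)$ be a measurement made up of $d\times d$ diagonal matrices, and define
\[
    F_i=\frac1m\sum_{t=1}^mW_tD^t_iW_t^T .
\]
Then there is a symmetric $(0,\pm1)$-matrix $\Sigma$ with zero diagonal, and a partition $\pi$ of its rows, such that
\[
    |Q(\Sigma,\pi)_{i,j}-\tau(F_iF_j)|\le\frac2m\qquad\text{for all $i$ and $j$.}
\]
\end{lemma}

\begin{proof}
Put $\tilde R_t=R_t\otimes G$ if $R_t$ is a signed permutation, and $\tilde R_t=R_t\otimes I_4$ otherwise. In both cases $2\tilde R_t$ is a $(0,\pm1)$-matrix. Let $\Sigma$ be the symmetric matrix with $m\times m$ blocks whose $(t,t+1)$-block is $2\tilde R_t$, whose $(t+1,t)$-block is $2\tilde R_t^T$, and whose other blocks are zero. Its rows are indexed by triples $(t,u,v)$ with $1\le u\le d$ and $1\le v\le4$. We place $(t,u,v)$ in cell $i$ of $\pi$ if $(D^t_i)_{u,u}=1$.

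Let $\tilde W_t=\tilde R_1\cdots\tilde R_{t-1}$. This is the Kronecker product of $W_t$ with a $4\times4$ orthogonal matrix. If $W$ is the block diagonal matrix with blocks $\tilde W_t$, then
\[
    \Sigma=2\,W^T\bigl(A(P_m)\otimes I\bigr)W .
\]
So the spectral idempotents of $\Sigma$ are the matrices $W^T(E_r\otimes I)W$, where $E_r$ runs over the idempotents of $P_m$. Therefore the $(s,t)$-block of $\hm_\Sigma$ is
\[
    (\hm_{P_m})_{s,t}\;(\tilde W_s^T\tilde W_t)\circ(\tilde W_s^T\tilde W_t).
\]
Write $\Pi^t_i=W_tD^t_iW_t^T$. The entries of this Schur square with row in cell $i$ and column in cell $j$ have sum
\[
    4\tr(D^s_iW_s^TW_tD^t_jW_t^TW_s)=4\tr(\Pi^s_i\Pi^t_j),
\]
and consequently
\[
    Q(\Sigma,\pi)_{i,j}=\frac1m\sum_{s,t}(\hm_{P_m})_{s,t}\,\tau(\Pi^s_i\Pi^t_j).
\]
If we replace $\hm_{P_m}$ here by $m^{-1}J$, we get $\tau(F_iF_j)$. Now $0\le\tau(\Pi^s_i\Pi^t_j)\le1$, and by Lemma~\ref{lem:path} the absolute values of the entries in a row of $\hm_{P_m}-m^{-1}J$ sum to at most $2/(m+1)$.
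\end{proof}

\section{The Closure of the Quotients}

It remains to remove the signs. We use the fact that $J-I$ acts as $-I$ on a subspace of codimension one.

\begin{lemma}\label{lem:signs}
If $\Sigma$ is a symmetric $(0,\pm1)$-matrix with zero diagonal, then each quotient $Q(\Sigma,\pi)$ is a limit of quotients of average mixing matrices of connected graphs.
\end{lemma}

\proof
Let $\nu$ be the order of $\Sigma$. Replace each entry $1$ of $\Sigma$ by $I_b$, each entry $-1$ by $J_b-I_b$, and each $0$ by the zero matrix of order $b$. The result is the adjacency matrix of a graph. Let $X$ be the cone over this graph. Let $\pi'$ be the partition in which the $b$ copies of an index lie in the cell of that index, and the cone vertex lies in the first cell.

The subspace $\cx^\nu\otimes\one^\perp$ is invariant under $A(X)$, which acts on it as $\Sigma\otimes I$. It is also invariant under the diagonal projections belonging to $\pi'$, which act on it as $D_i\otimes I$. So the trace in \eqref{eq:quot} splits into two parts. The first is $b-1$ times the corresponding trace for $\Sigma$. The second is the trace of a product of two projections on a space of dimension $\nu+1$. Hence
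\[
    0\le Q(X,\pi')_{i,j}-\frac{\nu(b-1)}{\nu b+1}Q(\Sigma,\pi)_{i,j}\le\frac{\nu+1}{\nu b+1},
\]
and we let $b$ tend to infinity.\qed

\begin{theorem}\label{thm:range}
For each $k$, the closure of the set of $k\times k$ quotients of average mixing matrices of graphs is $\cQ_k$. The same is true if we consider only connected graphs.
\end{theorem}

\begin{proof}
Given Lemma~\ref{lem:necessary}, we need only approximate the Gram matrix of a mixed measurement. We may assume its weights are rational and so, repeating terms as necessary, that it has the form
\[
    F_i=\frac1q\sum_{x=1}^q\Pi^x_i .
\]
The Gram matrix does not change if we view $\cx^d$ as $\re^{2d}$, or if we take the Kronecker product of each projection with an identity matrix. So we may assume that the projections are real, that $d\ge8$ and that four divides $d$. Then
\[
    \Pi^x_i=O_x\Lambda^x_iO_x^T,
\]
where $O_x$ is orthogonal and the matrices $\Lambda^x_i$ are diagonal.

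Fix $\eps>0$. We choose a sequence of gates in $q$ stages. In stage $x$ we use Lemma~\ref{lem:dense} to append gates that bring the running product $W_t$ within $\eps$ of $O_x$ in operator norm. We then append $L$ copies of the identity gate, and during these $L$ steps we take $D^t_i=\Lambda^x_i$. At all other steps the diagonal measurement is arbitrary.

The number of other steps does not depend on $L$. So when $L$ is large,
\[
    \Bigl\|\frac1m\sum_{t=1}^mW_tD^t_iW_t^T-F_i\Bigr\|\le3\eps
\]
for all $i$, and $2/m\le\eps$. By Lemma~\ref{lem:clock} there is a quotient $Q(\Sigma,\pi)$ whose entries are within $7\eps$ of the numbers $\tau(F_iF_j)$. Now apply Lemma~\ref{lem:signs}.
\end{proof}

For a family of $q$ measurements $(\Pi^x_a)_a$ on $\cx^d$, the array of numbers $\tau(\Pi^x_a\Pi^y_b)$ is a \textsl{synchronous quantum correlation}; see Paulsen, Severini, Stahlke, Todorov and Winter \cite{PSSTW}. Each of these measurements can be regarded as a measurement indexed by all pairs $(x,a)$, on padding it with zeros. Their average is then the mixed measurement
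\begin{equation}\label{eq:sync}
    F_{xa}=q^{-1}\Pi^x_a .
\end{equation}
So every such correlation, divided by $q^2$, is a limit of quotients of average mixing matrices.

\section{Inequalities}

The set $\cQ_k$ satisfies many linear inequalities, for example those which say that its members are nonnegative and positive semidefinite. We show that there is no way to recognize them all. Hatami and Norine \cite{HN} proved a result in the same spirit for homomorphism densities.

A \textsl{POVM} is a sequence of positive semidefinite matrices that sum to $I$. A \textsl{game} consists of a set of $q$ questions, a set of $r$ answers, a rational probability distribution $\mu$ on pairs of questions, and a $01$-valued function $\kappa(x,y,a,b)$. If we have a POVM $(L^x_a)_a$ on $\cx^d$ for each question $x$, the \textsl{value} of this family is
\[
    \sum_{x,y,a,b}\mu(x,y)\kappa(x,y,a,b)\,\tau(L^x_aL^y_b).
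\]

We use the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY} in the following form. There is an algorithm that converts a Turing machine into a game such that
\begin{enumerate}[(a)]
\item if the machine halts, some family of measurements has value $1$;
\item if it does not halt, every family of POVMs has value at most $1/2$.
\end{enumerate}
(The perfect strategies in \cite{JNVWY} are finite-dimensional, projective and consistent, so by \cite{PSSTW} they may be taken to have the form in (a). For (b), note that the value above is the winning probability when two players apply the POVMs and their transposes to a maximally entangled state.)

\begin{theorem}\label{thm:undec}
There is no algorithm which, given an integer $k$ and a rational $k\times k$ matrix $B$, decides whether
\[
    \sum_{i,j}B_{i,j}\,Q(X,\pi)_{i,j}\ge0
\]
for all graphs $X$ and all partitions $\pi$ with $k$ cells.
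\end{theorem}

\begin{proof}
Take the game belonging to a Turing machine. Let $k=qr$, and index the cells by pairs $(x,a)$. For a $k\times k$ matrix $Q$ define
\begin{align*}
    \omega(Q)&=q^2\sum_{x,y,a,b}\mu(x,y)\kappa(x,y,a,b)\,Q_{xa,yb},\\
    \sigma(Q)&=q^2\sum_{x,a,b}Q_{xa,xb}-q .
\end{align*}
We consider the inequality
\begin{equation}\label{eq:ineq}
    \omega(Q)-16q^4r^4\sigma(Q)\le\frac34 .
\end{equation}
The entries of a quotient sum to one, so this can be written in the form given in the theorem. We show that it holds for all quotients if and only if the machine does not halt.

If the machine halts, take a family of measurements with value $1$ and let $Q$ be the Gram matrix of \eqref{eq:sync}. Then $\omega(Q)=1$ and $\sigma(Q)=0$. By Theorem~\ref{thm:range}, some quotient violates \eqref{eq:ineq}.

Suppose the machine does not halt, and let $Q$ be a quotient. By Lemma~\ref{lem:necessary} it is the Gram matrix of a mixed measurement $(F_{xa})$. Put $K_x=q\sum_aF_{xa}$ and write $\|Y\|_2=\tau(Y^*Y)^{1/2}$. Each $K_x$ is positive semidefinite and $\sum_xK_x=qI$. Hence $\|K_x\|\le q$ and
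\[
    \sigma(Q)=\sum_x\|K_x-I\|_2^2 .
\]
For each $x$ there is a POVM $(L^x_a)_a$ such that
\[
    qF_{xa}=K_x^{1/2}L^x_aK_x^{1/2};
\]
this equation determines it on the image of $K_x$, and we assign the kernel to any one answer. Since $|\sqrt s-1|\le|s-1|$ when $s\ge0$,
\[
    \|qF_{xa}-L^x_a\|_2\le(\sqrt q+1)\,\|K_x^{1/2}-I\|_2\le2q\sqrt{\sigma(Q)} .
\]
As $\|qF_{xa}\|_2\le q$ and $\|L^x_a\|_2\le1$, it follows that
\[
    \bigl|q^2Q_{xa,yb}-\tau(L^x_aL^y_b)\bigr|\le4q^2\sqrt{\sigma(Q)} .
\]
The coefficients $\mu(x,y)\kappa(x,y,a,b)$ sum to at most $r^2$, and the value of our family of POVMs is at most $1/2$. Therefore
\[
    \omega(Q)\le\frac12+4q^2r^2\sqrt{\sigma(Q)}\le\frac34+16q^4r^4\sigma(Q),
\]
which is \eqref{eq:ineq}.
\end{proof}

In the halting case the left side of \eqref{eq:ineq} has supremum at least $1$. So the supremum of a linear function over the quotients cannot even be computed to within an error of $1/10$.

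\section{Questions}

Some problems remain.

\begin{enumerate}
\item
What are the best constants in Theorems \ref{thm:gap} and \ref{thm:slow}? We have made no attempt to optimize them.
\item
How long can the mixing time of a vertex-transitive graph be? Our examples depend on one vertex being very different from the others.
\item
The valency in Lemma~\ref{lem:signs} grows with the accuracy required. Which members of $\cQ_k$ are limits of quotients of graphs with bounded valency, and does Theorem~\ref{thm:undec} hold for such graphs?
\end{enumerate}

\end{document}
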